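# Beating the Midpoint Tree: Min-Max Regret Spanning Trees Below Factor 2

Claude

*Autonomous unpublished manuscript*

## Abstract

In the min-max regret spanning tree problem, each edge cost is known only to lie in an interval, and we seek a tree whose worst-case excess over the best tree in hindsight is minimum. Since 2006 the best known approximation ratio has been 2, attained by the minimum spanning tree for the interval midpoints. We give a randomized polynomial-time algorithm with ratio $2-10^{-5}$ for arbitrary graphs and intervals. For the central tree problem, where every interval is $[0,1]$, we give a deterministic $1.92$-approximation. We also show that on general matroids, given by an oracle, the factor 2 is optimal. The main algorithm adapts the parametric spanning tree method that Adjiashvili, Hommelsheim and Mühlenthaler developed for flexible graph connectivity.

## 1. Introduction

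Let $G=(V,E)$ be a connected multigraph with a rational interval $[l_e,u_e]$ for each edge. A *scenario* is a vector $c$ with $l\le c\le u$. Write $c(X)=\sum_{e\in X}c_e$, and let $\mathrm{mst}(c)$ be the cost of a minimum spanning tree (MST) under $c$. The *regret* of a spanning tree $T$ is

$$R(T)=\max_{l\le c\le u}\big(c(T)-\mathrm{mst}(c)\big).$$

The *min-max regret spanning tree problem*, also called the robust spanning tree problem [17], asks for a tree attaining $\mathrm{OPT}=\min_T R(T)$.

If every interval is $[0,1]$, then $R(T)=\max_{T'}|T\setminus T'|$, where $T'$ ranges over spanning trees. This case is Deo's *central tree problem* from 1966 [6].

### Previous results

The problem is NP-hard (Aron and Van Hentenryck [2]; Averbakh and Lebedev [3]). The central tree problem is already NP-hard [4], and Lee, Tsai and Wang [14] showed that it has no PTAS unless P = NP.

Kasperski and Zieliński [10] proved in 2006 that an optimal solution for the midpoint scenario $(l+u)/2$ is a 2-approximation. Their proof applies to every interval min-max regret problem with a linear objective over 0/1 solutions. Later work gave instance-dependent refinements [5, 7] and showed that the natural convex relaxation has integrality gap 2 [15].

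For spanning trees, the worst-case ratio has remained 2; see the survey [11] and the recent account in [13]. To our knowledge, no constant below 2 was known even for central trees.

### New results

We settle the question of whether the factor 2 can be beaten for spanning trees.

**Theorem 1.** There is a randomized polynomial-time algorithm that, for every graph and all intervals, returns a spanning tree $T$ with
$$\mathbb E[R(T)]\le(2-10^{-5})\,\mathrm{OPT}.$$

The scenario in $R(T)$ is chosen after $T$ is known, so this is a guarantee for the standard objective. Since $R(T)$ is computable in polynomial time, repetition and Markov's inequality give ratio $2-\tfrac12\cdot10^{-5}$ with high probability.

**Theorem 2.** The central tree problem has a deterministic polynomial-time $1.92$-approximation algorithm.

Regret is defined in the same way for bases of a matroid. In that generality the midpoint bound cannot be improved.

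**Theorem 3.** Fix $\theta>0$. No randomized algorithm making $2^{o(m)}$ independence queries has expected approximation ratio $2-\theta$ for min-max regret bases of $m$-element matroids, even if every interval is $[0,1]$.

### Method

Adjiashvili, Hommelsheim and Mühlenthaler [1] make one class of edges, the safe edges, cheaper by a parameter. They show that membership in the MST is monotone in this parameter, and they compute the MST at every threshold value. They then compare the whole family with one spanning tree of the optimum, and show that no instance is bad for all their candidate solutions at once.

We follow this plan, but our problem has no given class of edges to favor. We construct one by sampling edges at random. A sampled edge is discounted in proportion to the length of the part of its interval on which it lies in a subgraph of density almost exactly 2.

In the hard instances, an optimal tree contains many small cuts of these subgraphs, and a random sample contains a constant fraction of those cuts. We show that, on average over the parameter, the discounted MST keeps enough of them to pay for the discount. The comparison with the optimum, which [1] makes by exchange bijections, is made here through a second parametric MST in which the optimal tree is discounted too.

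The dense subgraphs come from the classical theory of principal partitions [12]. Theorem 2 uses a relative-greedy analysis in the style of Zelikovsky [18]. Theorem 3 uses the hidden-set technique, as in Svitkina and Fleischer [16].

## 2. Preliminaries

For $X\subseteq E$, let $\rho(X)$ be $|V|$ minus the number of components of $(V,X)$. For a *level* $t\in\mathbb R$, define

$$U_t=\{e:u_e\le t\},\qquad I_t=\{e:l_e\le t<u_e\},\qquad \rho_t(X)=\rho(X\cup U_t)-\rho(U_t).$$

Both $\rho$ and $\rho_t$ are matroid rank functions. Thus they are monotone and submodular, and adding an edge raises them by at most 1. For a spanning tree $T$, put

$$\Delta_t(T)=\rho(U_t)-|T\cap U_t|\ \ge 0.$$

All integrals in $t$ are over $\mathbb R$, and their integrands are step functions with bounded support.

**Lemma 4.** For every spanning tree $T$, we have $\int\Delta_t(T)\,dt=u(T)-\mathrm{mst}(u)$ and

$$R(T)=\int\big(\Delta_t(T)+\rho_t(I_t\setminus T)\big)\,dt. \tag{1}$$

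*Proof.* Let $c$ be any cost vector, let $C_t=\{e:c_e\le t\}$, and let $M$ be an MST for $c$. Then $|M\cap C_t|=\rho(C_t)$ for all $t$. Since $|M|=|T|$,

$$c(T)-\mathrm{mst}(c)=\int\big(\rho(C_t)-|T\cap C_t|\big)\,dt.$$

Taking $c=u$ gives the first claim.

For every tree $T'$, the difference $c(T)-c(T')$ is maximized by the scenario equal to $u$ on $T$ and to $l$ elsewhere. This scenario therefore attains $R(T)$. For it, $C_t=U_t\cup(I_t\setminus T)$ and $T\cap C_t=T\cap U_t$, which gives (1). ∎

The proof also shows that $R(T)$ can be found by one MST computation.

The next lemma is the only step in the proofs of Theorems 1 and 2 that fails for general matroids.

**Lemma 5 (small cuts).** Let $Y\subseteq A\subseteq E$ and $j=\rho(A)-\rho(A\setminus Y)$. There are sets $Q_1,\dots,Q_j\subseteq Y$ with $\sum_i|Q_i|\le2|Y|$ such that, for every $Y'\subseteq Y$,

$$\rho(A)-\rho(A\setminus Y')\ \ge\ |\{i:Q_i\subseteq Y'\}|.$$

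*Proof.* Call the components of $(V,A\setminus Y)$ *pieces*. Discard one piece from each component of $(V,A)$. Exactly $j$ pieces remain. Let $Q_i$ be the set of edges of $A$ with exactly one end in the $i$-th remaining piece. Then $Q_i\subseteq Y$, and each edge lies in at most two of these sets.

If $Q_i\subseteq Y'$, the $i$-th piece is a component of $(V,A\setminus Y')$. Each component of $(V,A)$ contains a further component of $(V,A\setminus Y')$, namely the one containing its discarded piece. Counting components gives the inequality. ∎

## 3. The algorithm

Set

$$\varepsilon=10^{-5},\qquad \lambda=2-\varepsilon,\qquad \mu=2.01.$$

Fix an order of $E$. The *Kruskal tree* of a weight vector is the MST found by Kruskal's algorithm with ties broken in this order.

1. For each level $t$, choose a set $K_t\subseteq I_t$ maximizing $|X|-\lambda\rho_t(X)$ over $X\subseteq I_t$. Then choose $D_t\subseteq K_t$ maximizing $|X|-\mu\rho_t(X)$ over $X\subseteq K_t$. Put $Z_t=K_t\setminus D_t$. Make the same choices at levels with the same pair $(U_t,I_t)$.
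2. For each edge $e$, define
$$a_e=\int\mathbf 1[e\in I_t\setminus K_t]\,dt,\qquad s_e=\int\mathbf 1[e\in Z_t]\,dt,\qquad w_e=u_e-a_e.$$
3. Let $S$ contain each edge independently with probability $1/5$.
4. For $\beta\ge0$, let $T_\beta$ be the Kruskal tree of the weights
$$w_e-\beta s_e\mathbf 1[e\in S].$$
Return a tree of least regret among all the trees $T_\beta$.

**Running time.** The pair $(U_t,I_t)$ changes only at the at most $2|E|$ interval endpoints. Each maximization in Step 1 is a submodular function minimization, so it takes polynomial time [8].

The weights in Step 4 are affine in $\beta$, so their order changes at only $O(|E|^2)$ thresholds. It suffices to try $0$, each threshold, and one point in each open interval that these values leave in $[0,\infty)$. All numbers have polynomial encoding length.

## 4. Proof of Theorem 1

Fix an optimal tree $O$, independently of the random choices.

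### 4.1 Comparison with the optimum

Define

$$k=\int\big(\Delta_t(O)+\rho_t(K_t)\big)\,dt,\qquad q=\int\big(\Delta_t(O)+\rho_t(K_t\setminus O)\big)\,dt,$$

$$N=a(E\setminus O),\qquad b=s(O).$$

For $X\subseteq E$, define

$$h(X)=\int h_t(X)\,dt,\qquad h_t(X)=\rho_t(K_t)-\rho_t\big(K_t\setminus(X\cap Z_t)\big).$$

Thus $h_t(X)$ counts the additional components created by deleting $X\cap Z_t$ from $(V,U_t\cup K_t)$. The function $h$ is nonnegative and monotone. Removing an edge $e$ from $X$ lowers $h(X)$ by at most $s_e$.

**Lemma 6.**

- **(a)** Every spanning tree $T$ satisfies $R(T)\le k+N+w(T)-w(O)-h(T)$.
- **(b)** $\lambda q+N\le\lambda\,\mathrm{OPT}$.
- **(c)** $s(E\setminus O)\le\mu q$.
- **(d)** $\lambda h(O)\le b\le k$.
- **(e)** $k-q\le h(O)+(k-b)/\mu$.

*Proof.* Comparing the maximizers $K_t$ and $D_t$ with their subsets and supersets gives

$$\rho_t(K_t)-\rho_t(K_t\setminus Y)\le |Y|/\lambda\qquad(Y\subseteq K_t),\tag{2}$$

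$$\rho_t(K_t\cup Y)-\rho_t(K_t)\ge |Y|/\lambda\qquad(Y\subseteq I_t\setminus K_t),\tag{3}$$

$$\rho_t(D_t)-\rho_t(D_t\setminus Y)\le |Y|/\mu\qquad(Y\subseteq D_t),\tag{4}$$

$$\rho_t(D_t\cup Y)-\rho_t(D_t)\ge |Y|/\mu\qquad(Y\subseteq Z_t).\tag{5}$$

(a) At each level,

$$\rho_t(I_t\setminus T)\le\rho_t(K_t\setminus T)+|(I_t\setminus K_t)\setminus T|\le\rho_t(K_t)-h_t(T)+|(I_t\setminus K_t)\setminus T|.$$

By Lemma 4,

$$R(T)\le u(T)-\mathrm{mst}(u)+\int\rho_t(K_t)\,dt+a(E\setminus T)-h(T).$$

Also $k+N=u(O)-\mathrm{mst}(u)+\int\rho_t(K_t)\,dt+a(E\setminus O)$. Subtract, and use $w=u-a$.

(b) Let $Y=(I_t\setminus K_t)\setminus O$. Submodularity and (3) give

$$\rho_t(I_t\setminus O)-\rho_t(K_t\setminus O)\ge\rho_t(K_t\cup Y)-\rho_t(K_t)\ge|Y|/\lambda.$$

Integrating and using (1) gives $\mathrm{OPT}-q\ge N/\lambda$.

(c) By (5) and submodularity,

$$|Z_t\setminus O|\le\mu\rho_t(Z_t\setminus O)\le\mu\rho_t(K_t\setminus O).$$

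Integrate, and use $\Delta_t(O)\ge0$.

(d) By (2), $\lambda h_t(O)\le|O\cap Z_t|$, so $\lambda h(O)\le b$.

Since $O$ is a forest, $|O\cap K_t|+|O\cap U_t|\le\rho(K_t\cup U_t)$. Equivalently, $|O\cap K_t|\le\rho_t(K_t)+\Delta_t(O)$. Integration gives

$$b+\int|O\cap D_t|\,dt\le k,\tag{6}$$

and in particular $b\le k$.

(e) By submodularity and (4),

$$\begin{aligned}
\rho_t(K_t)-\rho_t(K_t\setminus O)-h_t(O)
&=\rho_t\big(D_t\cup(Z_t\setminus O)\big)-\rho_t\big((D_t\setminus O)\cup(Z_t\setminus O)\big)\\
&\le\rho_t(D_t)-\rho_t(D_t\setminus O)\\
&\le|O\cap D_t|/\mu.
\end{aligned}$$

Integrate and apply (6). ∎

### 4.2 Sampling preserves some cuts

**Lemma 7.** For every fixed $X\subseteq E$,

$$\mathbb E[h(X\cap S)]\ge5^{-6}\big(25\,h(X)-8\,s(X)\big).$$

*Proof.* Every integer $d\ge0$ satisfies

$$5^{-d}\ge5^{-6}(25-4d).$$

Indeed, for $d\le4$ we have $5^{6-d}\ge25$. For $d=5,6$ equality holds, and for $d\ge7$ the right side is negative.

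Apply Lemma 5 with $A=U_t\cup K_t$ and $Y=X\cap Z_t$, so that $j=h_t(X)$. Taking $Y'=Y\cap S$ gives

$$\mathbb E[h_t(X\cap S)]\ge\sum_{i=1}^{j}5^{-|Q_i|}\ge5^{-6}\big(25\,h_t(X)-8\,|X\cap Z_t|\big).$$

Integrate over $t$. ∎

### 4.3 The parameter sweep

A sampled cut helps only if all its edges enter the tree together. To control this, we use a second family of trees that appears only in the analysis. Let $T'_\beta$ be the Kruskal tree of the weights

$$w_e-\beta s_e\mathbf 1[e\in S\cup O].$$

Put

$$X_\beta=O\cap T'_\beta,\qquad x_\beta=s(O\setminus X_\beta),\qquad y=s(S\setminus O),\qquad \eta=w(O)-w(T_0).$$

Since $T_0$ is the Kruskal tree of $w$, the number $\eta$ is nonnegative and does not depend on $S$.

**Lemma 8.** For every $\beta\ge0$, the set $X_\beta$ depends on $S$ only through $S\setminus O$, and $X_\beta\cap S\subseteq T_\beta$.

*Proof.* The first claim holds because $S\setminus O$ determines $S\cup O$.

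An edge belongs to a Kruskal tree exactly when the edges preceding it do not connect its ends. Let $e\in X_\beta\cap S$. Passing from the weights of $T'_\beta$ to those of $T_\beta$ leaves the weight of $e$ unchanged and lowers no weight. Hence the set of edges preceding $e$ can only shrink. Since $e\in T'_\beta$, it follows that $e\in T_\beta$. ∎

A large discount keeps more of $O$ in $T'_\beta$, but it can make $T_\beta$ expensive. A single distribution on $\beta$ controls both effects.

**Lemma 9.** For every $S\subseteq E$ and every $\delta>0$,

$$\int_0^1\big(w(T_{\delta/\alpha})-w(O)\big)\,d\alpha\le\delta y,\tag{7}$$

$$\int_0^1x_{\delta/\alpha}\,d\alpha\le y+\frac{\eta}{4\delta}.\tag{8}$$

*Proof.* A minimum of finitely many affine functions is concave and piecewise linear. Except at finitely many points, its derivative equals the slope of any function attaining the minimum. We use this fact twice. Both minima below range over spanning trees $T$.

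For (7), let

$$\Phi(\alpha)=\min_T\Big[\alpha\big(w(T)-w(O)\big)-\delta\big(s(T\cap S)-s(O\cap S)\big)\Big].$$

For $\alpha>0$ the minimum is attained by $T_{\delta/\alpha}$. So the integral in (7) equals $\Phi(1)-\Phi(0)$. Taking $T=O$ shows that $\Phi(1)\le0$. Every tree has $s(T\cap S)-s(O\cap S)\le y$, so $\Phi(0)\ge-\delta y$. This proves (7).

For (8), let

$$f(\beta)=\min_T\Big[w(T)-w(O)+\beta\big(s(O)-s(T\cap(S\cup O))\big)\Big].$$

Then $f(0)=-\eta$, and taking $T=O$ shows that $f\le0$. The minimum is attained by $T'_\beta$. Hence, wherever the derivative exists,

$$f'(\beta)=x_\beta-s\big(T'_\beta\cap(S\setminus O)\big)\ge x_\beta-y.$$

The derivative $f'$ is nonincreasing, and $1/\alpha\ge4(1-\alpha)$ for $\alpha\in(0,1]$. Therefore

$$\int_0^1f'(\delta/\alpha)\,d\alpha\le\int_0^1f'\big(4\delta(1-\alpha)\big)\,d\alpha=\frac{f(4\delta)-f(0)}{4\delta}\le\frac\eta{4\delta}.$$

This proves (8). ∎

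### 4.4 Combining the bounds

By Lemma 6(b), it suffices to bound the expected regret of the output by $\lambda q+N$.

If $k-\eta\le\lambda q$, then Lemma 6(a) gives $R(T_0)\le k+N-\eta\le\lambda q+N$, and we are done. So assume

$$k>\lambda q+\eta.\tag{9}$$

**Bounds on the parameters.** By Lemma 6(d) and (e), and since $\mu>\lambda$,

$$k-q\le \frac b\lambda+\frac{k-b}\mu\le \frac k\lambda.$$

Consequently

$$k\le\frac{\lambda}{\lambda-1}\,q=\Big(\lambda+\frac{\varepsilon\lambda}{\lambda-1}\Big)q\le(\lambda+2.1\varepsilon)q.\tag{10}$$

Together with (9) and $b\le k$, this gives

$$\eta\le2.1\varepsilon q,\qquad b\le2.001q.\tag{11}$$

Substituting $b\ge\lambda h(O)$ into Lemma 6(e) gives $(\mu-\lambda)h(O)\ge(\mu-1)k-\mu q$. Since $k\ge\lambda q$,

$$h(O)\ge\frac{(\mu-1)\lambda-\mu}{\mu-\lambda}\,q=\frac{0.01-1.01\varepsilon}{0.01+\varepsilon}\,q\ge0.997q.\tag{12}$$

**Averaging over the sweep.** Let $\delta=10\varepsilon$. Draw $\alpha$ uniformly from $(0,1]$, independently of $S$, and set $\beta=\delta/\alpha$. The regret of the output is at most $R(T_\beta)$.

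Lemma 6(c) gives $\mathbb E[y]\le\mu q/5=0.402q$. By Lemma 9 and (11),

$$\mathbb E[w(T_\beta)-w(O)]\le4.02\,\varepsilon q,\qquad \mathbb E[x_\beta]\le\Big(0.402+\frac{2.1}{40}\Big)q=0.4545q.\tag{13}$$

Now condition on $\alpha$ and $S\setminus O$. By Lemma 8, this fixes the set $X_\beta\subseteq O$. Its edges still belong to $S$ independently with probability $1/5$. Moreover,

$$h(T_\beta)\ge h(X_\beta\cap S),\qquad h(X_\beta)\ge h(O)-x_\beta,\qquad s(X_\beta)=b-x_\beta.$$

Apply Lemma 7 to $X_\beta$ and then remove the conditioning. Using (11)–(13) and $5^{-6}=6.4\varepsilon$, we obtain

$$\begin{aligned}
\mathbb E[h(T_\beta)]&\ge5^{-6}\big(25h(O)-8b-17\,\mathbb E[x_\beta]\big)\\
&\ge6.4\varepsilon\,(24.925-16.008-7.7265)\,q\\
&\ge7.6\,\varepsilon q.
\end{aligned}$$

Finally, Lemma 6(a), (10) and (13) give

$$\mathbb E[R(T_\beta)]\le N+\lambda q+(2.1+4.02-7.6)\,\varepsilon q\le N+\lambda q\le\lambda\,\mathrm{OPT}.$$

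This proves Theorem 1. ∎

## 5. Central trees: proof of Theorem 2

If every interval is $[0,1]$, then (1) reads $R(T)=\rho(E\setminus T)$. All levels in $[0,1)$ are identical, so we can choose the small cuts greedily.

In this section set $\lambda=1.92$, and let $K\subseteq E$ maximize $|X|-\lambda\rho(X)$. For $X\subseteq K$, put

$$g(X)=\rho(K)-\rho(K\setminus X).$$

The function $g$ is supermodular and $g(\emptyset)=0$. Hence $g(F\cup Q)\ge g(F)+g(Q)$ for disjoint $F$ and $Q$.

**Algorithm.**

1. Choose a maximal forest $B\subseteq E\setminus K$, and set $F=\emptyset$.
2. Call $Q\subseteq K\setminus F$ *admissible* if $g(Q)\ge1$ and $B\cup F\cup Q$ is a forest. While there is an admissible set with at most 20 edges, add a smallest one to $F$.
3. Extend $B\cup F$ to a spanning tree $T$.

With Step 2 implemented by enumeration, the running time is polynomial.

**Analysis.** Let $O$ be an optimal tree, and put

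$$k=\rho(K),\quad q=\rho(K\setminus O),\quad N=|(E\setminus K)\setminus O|,\quad \eta=|B|-|O\setminus K|\ge0.$$

Inequalities (2) and (3) hold for $K$ with the present value of $\lambda$. As in Lemma 6(b), inequality (3) gives $\lambda q+N\le\lambda\,\mathrm{OPT}$. Inequality (2) gives $k-q\le|O\cap K|/\lambda\le k/\lambda$, so $k\le\frac{48}{23}q$.

The output satisfies

$$R(T)\le\rho(K\setminus F)+|(E\setminus K)\setminus B|=k+N-\big(\eta+g(F)\big).\tag{14}$$

If $q=0$, then $k=0$ and $R(T)\le N\le\lambda\,\mathrm{OPT}$. So assume $q>0$, and define

$$\varphi(x)=\begin{cases}\dfrac{k-q-x}{2(k-x)}&\text{if }0\le x<k-q,\\[2mm]0&\text{if }x\ge k-q.\end{cases}$$

This function is nonincreasing and at most $1/2$.

**Claim.** At any stage of Step 2, let $x=\eta+|F|$. If $\varphi(x)>0$, there is an admissible set of size at most $1/\varphi(x)$.

*Proof.* Extend $B\cup F$ to a spanning tree by a set $X\subseteq O\setminus(B\cup F)$. The forest $B$ spans $E\setminus K$, so $X\subseteq O\cap K$. Counting edges gives

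$$|X|=|O\cap K|-x\le k-x.$$

Thus $X$ omits exactly $x$ edges of $O\cap K$, and

$$g(X)\ge g(O\cap K)-x=k-q-x>0.$$

Lemma 5, with $A=K$ and $Y=X$, gives a set $Q\subseteq X$ with $g(Q)\ge1$ and $|Q|\le2|X|/g(X)\le1/\varphi(x)$. This set is admissible. ∎

An iteration that adds $Q$ raises $g(F)$ by at least 1. By the claim and the minimality of $Q$,

$$1\ge|Q|\,\varphi(x)\ge\int_x^{x+|Q|}\varphi.$$

Also $\eta\ge\int_0^\eta\varphi$. So if $x^*$ is the final value of $x$, then at termination $\eta+g(F)\ge\int_0^{x^*}\varphi$.

The claim and the stopping rule give $\varphi(x^*)<1/20$. If $x^*<k-q$, this rearranges to $k-q-x^*<q/9$. In either case $\int_{x^*}^\infty\varphi\le q/180$. Therefore

$$\eta+g(F)\ge\int_0^\infty\varphi-\frac q{180}=\frac12\Big(k-q-q\ln\frac kq\Big)-\frac q{180}.$$

Put $z=k/q$. Then $z\le48/23<2.087$ and $\ln z<0.736$. By (14),

$$R(T)\le N+q\Big(\frac{1+z+\ln z}{2}+\frac1{180}\Big)\le N+1.92\,q\le1.92\,\mathrm{OPT}.$$

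This proves Theorem 2. ∎

## 6. General matroids: proof of Theorem 3

When every interval is $[0,1]$, the regret of a basis $B$ is $\max_{B'}|B'\setminus B|$, which is the rank of the complement of $B$.

Choose $\gamma\in(0,1/4)$ with $2/(1+2\gamma)>2-\theta$. Let $|E|=2n$ and $r=\lceil(1/2+\gamma)n\rceil$. For an $n$-element set $A\subseteq E$, let $M_A$ be the matroid in which $X$ is independent if and only if

$$|X|\le n\quad\text{and}\quad|X\cap A|\le r.$$

This is a truncation of a partition matroid. The set $E\setminus A$ is a basis with regret $r$, so $\mathrm{OPT}\le r$.

Fix the algorithm's random bits, and run it on the uniform matroid of rank $n$ on $E$. It makes $J\le2^{o(n)}$ queries and returns an $n$-element set $B$.

Now choose $A$ uniformly at random. Hoeffding's inequality for sampling without replacement [9] gives, for every fixed $X$ with $|X|\le n$,

$$\Pr\big[\,|X\cap A|>r\,\big]\le e^{-2\gamma^2n}.$$

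So with probability at least $1-(J+1)e^{-2\gamma^2n}=1-o(1)$, the set $E\setminus B$ and all queried sets of size at most $n$ are independent in $M_A$. On this event the algorithm receives the same answers from $M_A$ as from the uniform matroid. It therefore returns $B$, whose regret in $M_A$ is $n$.

Averaging over the random bits, there is a set $A$ for which the expected regret is at least $(1-o(1))n$. Since $n/r\to2/(1+2\gamma)>2-\theta$, the theorem follows. ∎

The greedy algorithm finds a minimum-cost basis with $|E|$ independence queries. Theorem 3 therefore also holds for algorithms that have an oracle for minimum-cost bases. In particular, the general factor 2 of [10] cannot be improved by a polynomial-time method that uses the underlying optimization problem only as a black box.

## 7. Concluding remarks

The factor 2 can be beaten for spanning trees, but not for matroids given by an oracle. We have not optimized the constants. The exact approximation threshold for spanning trees remains open, as does a deterministic version of Theorem 1.

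## References

1. D. Adjiashvili, F. Hommelsheim, M. Mühlenthaler. Flexible graph connectivity: approximating network design problems between 1- and 2-connectivity. arXiv preprint, October 2019.
2. I. D. Aron, P. Van Hentenryck. On the complexity of the robust spanning tree problem with interval data. *Oper. Res. Lett.* 32 (2004), 36–40.
3. I. Averbakh, V. Lebedev. Interval data minmax regret network optimization problems. *Discrete Appl. Math.* 138 (2004).
4. S. Bezrukov, F. Kaderali, W. Poguntke. On central spanning trees of a graph. *Combinatorics and Computer Science*, LNCS 1120, 1996.
5. A. Chassein, M. Goerigk. A new bound for the midpoint solution in minmax regret optimization with an application to the robust shortest path problem. *European J. Oper. Res.* 244 (2015).
6. N. Deo. A central tree. *IEEE Trans. Circuit Theory* 13 (1966).
7. H. Gilbert, O. Spanjaard. A double oracle approach for minmax regret optimization problems with interval data. arXiv:1602.01764.
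8. M. Grötschel, L. Lovász, A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica* 1 (1981).
9. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).
10. A. Kasperski, P. Zieliński. An approximation algorithm for interval data minmax regret combinatorial optimization problems. *Inform. Process. Lett.* 97 (2006), 177–180.
11. A. Kasperski, P. Zieliński. Robust discrete optimization under discrete and interval uncertainty: a survey. In *Robustness Analysis in Decision Aiding, Optimization, and Analytics*, Springer, 2016.
12. G. Kishi, Y. Kajitani. Maximally distant trees and principal partition of a linear graph. *IEEE Trans. Circuit Theory* 16 (1969).
13. R. Klasing, T. Mömke, É. Naquin. A reusable framework for robust approximation algorithms in the interval uncertainty model. arXiv:2609.11621, 2026.
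14. P.-H. Lee, M.-T. Tsai, H.-L. Wang. On the complexity of finding 1-center spanning trees. *WADS 2025*, LIPIcs 349, article 43.
15. A. Mastin, P. Jaillet, S. Chin. Randomized minmax regret for combinatorial optimization under uncertainty. arXiv:1401.7043.
16. Z. Svitkina, L. Fleischer. Submodular approximation: sampling-based algorithms and lower bounds. *SIAM J. Comput.* 40 (2011).
17. H. Yaman, O. E. Karaşan, M. Ç. Pınar. The robust spanning tree problem with interval data. *Oper. Res. Lett.* 29 (2001).
18. A. Zelikovsky. Better approximation bounds for the network and Euclidean Steiner tree problems. Technical report, University of Virginia, 1996.
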